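\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Coordination in Non-Cooperative Joint Replenishment Games:\\ Short Proofs by Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit the joint replenishment game in which retailers choose power-of-two replenishment intervals and split the major setup cost of each order in proportion to fixed weights.
Luo and Wang proved that this game has an efficiently computable payoff dominant Nash equilibrium.
They bounded its price of stability by $1.25$ when the weights are the holding cost coefficients, and by $O(\sqrt{\log\gamma})$ in general, where $\gamma$ measures how far the weights are from these coefficients.
We give short, self-contained proofs of these theorems.
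We remove the retailers one at a time, always taking the one with the largest ratio of setup cost to holding cost, and read the equilibrium off the removal order.
The resulting formula replaces the analysis of better-response dynamics and the grouping of retailers.
It also gives an $O(n^2)$ algorithm and the bound $(5+\sqrt{\ln\gamma})/\sqrt2$, whose leading constant is optimal.

\keywords{Joint replenishment \and Non-cooperative game \and Price of stability \and Greedy peeling}
\end{abstract}

\section{Introduction}

In the joint replenishment problem, $n$ retailers with constant demand rates buy from one supplier.
An order costs a major setup fee, plus a minor fee for each retailer who takes part, and stock is costly to hold.
It is customary to restrict the replenishment intervals to a base period times powers of two, which loses at most about $6\%$ in cost~\cite{JMM,Roundy}.

The retailers must also divide the bill.
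Anily and Haviv~\cite{AH} and Zhang~\cite{Zhang} treat this as a cooperative game and find allocations in its core.
He, Sethuraman, Wang and Zhang~\cite{HSWZ} instead let every retailer choose its own interval.
When the major fee is split equally, they obtain a payoff dominant Nash equilibrium and a price of stability (PoS) of $O(\sqrt{\ln n})$.

Luo and Wang~\cite{LW} study \textsc{Weighted Proportional Sharing} (WPS) rules, which split the major fee in proportion to weights $w_i$.
They prove that every such rule has a payoff dominant equilibrium, and that suitable weights make this equilibrium nearly optimal.
Their proofs follow a better-response process that starts at the centralized optimum.
The efficiency bounds then depend on which retailer moves first and on who orders with it at that moment.

\subsection{Our Contributions}

We reprove the four theorems of~\cite{LW}, under the same numbers and each in a form at least as strong.
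No result of~\cite{LW}, and no fixed point theorem, is assumed.
Sections~\ref{sec:NE}, \ref{sec:h} and~\ref{sec:general} answer the following three questions in turn.

\begin{quote}
\textbf{\emph{Question 1: Can the payoff dominant equilibrium be written down directly?}}
\end{quote}

The main theorem of~\cite{LW} states that this equilibrium exists for every WPS rule and can be found in $O(n^2\log_2(1+K_0/\min_iK_i))$ time, where $K_0$ and $K_i$ are the major and minor fees.
Its proof there takes eight lemmas.
We give a formula for the equilibrium and check it against a single identity, the change in a retailer's cost when it doubles its interval (Theorem~\ref{thm:NE}).
The formula is evaluated in $O(n^2)$ time whatever the fees are, even if some $K_i$ vanish.

\begin{quote}
\textbf{\emph{Question 2: Can the bound $1.25$ be proved without tracking which retailers leave the centralized optimum?}}
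\end{quote}

This bound concerns the rule WPS-h, whose weights are the holding cost coefficients $H_i$.
For this rule our formula needs only prefix sums, which gives the linear-time algorithm (Theorem~\ref{thm:linear}).
One deviation per retailer then gives the bound $1.25$, as a special case of a bound for all positive weights (Theorem~\ref{thm:small}).

\begin{quote}
\textbf{\emph{Question 3: Can the logarithmic bound be proved without grouping the retailers?}}
\end{quote}

Let $\gamma$ be the ratio of the largest to the smallest value of $H_i/w_i$.
The bound $4\sqrt{\lceil\log\gamma\rceil}+1/\sqrt2+1$ of~\cite{LW} is proved by treating two classes of retailers separately, with a dyadic partition of one class and a two-parameter dyadic partition of the other.
We treat all retailers alike and apply the Cauchy--Schwarz inequality once.
This gives $(5+\sqrt{\ln\gamma})/\sqrt2$ (Theorem~\ref{thm:large}).

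\subsection{Further Related Work}

\paragraph{Joint Replenishment Games.}
Our proofs keep three ingredients of~\cite{LW}: the test for a profitable doubling, the passage from the least equilibrium to payoff dominance, and the idea of summing equilibrium inequalities over the retailers who order most often.
The lower bound on the optimal cost in Section~\ref{sec:h} is due to Jackson, Maxwell and Muckstadt~\cite{JMM}.
We derive all of these again where they are needed.

\paragraph{Strategic Complementarities.}
He et al.~\cite{HSWZ} obtain their equilibrium from the submodularity of the equal-division game.
Lemma~\ref{lem:basic} shows that all WPS games are submodular.
For finite strategy sets, existence could therefore also be drawn from the general theory of Topkis~\cite{Topkis} and Milgrom and Roberts~\cite{MR}.
That theory supplies neither the formula nor the $O(n^2)$ bound.
Hakim, Papadimitriou and Yannakakis~\cite{HPY} construct the extremal equilibria of a different game, on data exchange, by fixing one agent at a time.

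\paragraph{Peeling and Cost Sharing.}
Repeatedly deleting the worst element is a classical device.
It underlies the smallest-last ordering of graphs~\cite{MB}, and it solves bottleneck problems for any monotone function of an element and a set~\cite{KMM,Eppstein}.
Lemma~\ref{lem:peel} is the standard argument for this.
The mechanisms of Moulin and Shenker~\cite{MS} likewise drop agents who refuse their cost share, and our construction amounts to running such a mechanism for all order frequencies at once.
Summing cost shares along the removal order, as we do in Section~\ref{sec:general}, follows the summability method of Roughgarden and Sundararajan~\cite{RS}.
What we add is the observation that one peeling order determines the equilibrium of the replenishment game, and the efficiency proofs built on it.

\section{Preliminaries}

\paragraph{Joint Replenishment Model.}
Write $[k]=\{1,\dots,k\}$, and let $N=[n]$ be the set of retailers.
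The major setup cost is $K_0>0$.
Retailer $i$ has minor setup cost $K_i\ge0$ and holding cost coefficient $H_i=\frac12h_id_i>0$, where $h_i$ is its holding cost rate and $d_i$ its demand rate.
For $S\subseteq N$ we write $H(S)=\sum_{i\in S}H_i$, and similarly for other vectors.

Fix a base period $B>0$ and let $\B=\{2^zB: z\in\mathbb Z\}$.
Under a policy $T\in\B^N$, retailer $i$ orders at the multiples of $T_i$.
With $T_{\min}=\min_iT_i$, the system pays
\[
C(T)=\frac{K_0}{T_{\min}}+\sum_{i\in N}\Big(H_iT_i+\frac{K_i}{T_i}\Big)
\]
per unit of time.
We denote by $T^c$ a policy that minimizes $C$.
Running times count arithmetic operations, comparisons and roundings to $\B$.

\paragraph{The Game under a WPS Rule.}
Fix weights $w_i\ge0$.
When the set $S$ places an order, retailer $i\in S$ pays the fraction $p_i(S)=w_i/w(S)$ of $K_0$; if $w(S)=0$, then $p_i(S)=1/|S|$.
Each retailer also pays its own minor setup and holding costs.
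Let $f_i(T)$ be the total that $i$ pays per unit of time, so that $\sum_if_i(T)=C(T)$.
As in~\cite{HSWZ,LW}, the strategy set of $i$ is
\[
\Gamma_i=\Big\{t\in\B:\ \frac{K_i}{2H_i}\le t^2\le\frac{2(K_0+K_i)}{H_i}\Big\}.
\]

\paragraph{Equilibria and Their Efficiency.}
A policy $T\in\prod_i\Gamma_i$ is a Nash equilibrium if $f_i(T)\le f_i(t;T_{-i})$ for all $i$ and all $t\in\Gamma_i$.
An equilibrium is \emph{payoff dominant} if no retailer pays less in any other equilibrium.
The PoS of an instance is the least cost of an equilibrium divided by $C(T^c)$.
For positive weights we put
\[
\gamma=\frac{\max_iH_i/w_i}{\min_iH_i/w_i}.
\]

\section{Equilibria of Weighted Proportional Sharing Rules}
\label{sec:NE}

We first compute the effect of doubling an interval (Section~\ref{sec:structure}).
We then construct the equilibrium and verify it (Section~\ref{sec:construct}).

\subsection{Structural Properties}
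\label{sec:structure}

For a retailer $i$, a set $S\subseteq N$, a policy $T$ and $u\in\B$, define
\[
q_i(S)=\frac{K_i+K_0\,p_i(S\cup\{i\})}{H_i}
\qquad\text{and}\qquad
N_u(T)=\{j\in N:T_j\le u\}.
\]
Thus $q_i(S)$ is the ratio of setup cost to holding cost for $i$ when it orders with $S$.
Every positive order time is an odd multiple of exactly one $u\in\B$.
The odd multiples of $u$ occur with frequency $1/(2u)$, and the retailers who order at these times are those of $N_u(T)$.
Hence, for all $t\in\B$,
\begin{equation}\label{eq:cost}
f_i(t;T_{-i})=H_i\Big(t+\sum_{u\in\B,\ u\ge t}\frac{q_i(N_u(T))}{2u}\Big).
\end{equation}

\begin{lemma}\label{lem:basic}
The value $q_i(S)$ lies between $K_i/H_i$ and $(K_0+K_i)/H_i$, and it does not increase when $S$ grows.
Moreover,
\begin{equation}\label{eq:double}
f_i(2t;T_{-i})-f_i(t;T_{-i})=\frac{H_i}{2t}\Big(2t^2-q_i(N_t(T))\Big).
\end{equation}
\end{lemma}

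\begin{proof}
The share $p_i$ lies in $[0,1]$.
If $w_i>0$, it clearly does not increase as the order gains members.
If $w_i=0$, it equals $1/|S|$ while $w(S)=0$, and $0$ afterwards.
Identity~\eqref{eq:double} is immediate from~\eqref{eq:cost}.
\qed
\end{proof}

\subsection{Payoff Dominant Nash Equilibrium}
\label{sec:construct}

\begin{theorem}\label{thm:NE}
Every WPS rule has a payoff dominant Nash equilibrium, and it can be computed in $O(n^2)$ time.
\end{theorem}

Start with $S=N$ and repeatedly remove from $S$ a retailer $j$ with the largest value of $q_j(S)$.
Relabel the retailers $n,n-1,\dots,1$ in the order of removal, so that
\begin{equation}\label{eq:peel}
q_j([k])\le q_k([k])\qquad\text{for all }j\le k.
\end{equation}
We call any labelling that satisfies~\eqref{eq:peel} a \emph{peeling order}.
Now define
\begin{equation}\label{eq:formula}
\boxed{\ \sigma_i=\min_{k\ge i}q_k([k]),\qquad T^w_i=\min\{t\in\B:2t^2\ge\sigma_i\}.\ }
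\end{equation}
Since $\sum_{j\le k}H_jq_j([k])\ge K_0$, inequality~\eqref{eq:peel} gives $q_k([k])\ge K_0/H(N)$ for every $k$.
So $T^w$ is well defined, and
\begin{equation}\label{eq:round}
0<K_0/H(N)\le\sigma_i,\qquad \sigma_i/2\le(T^w_i)^2<2\sigma_i.
\end{equation}
Both $\sigma_i$ and $T_i^w$ are nondecreasing in $i$.

\begin{lemma}\label{lem:NE}
For every $i$, the interval $T^w_i$ belongs to $\Gamma_i$ and minimizes $f_i(\,\cdot\,;T^w_{-i})$ over all of $\B$.
In particular, $T^w$ is a Nash equilibrium.
\end{lemma}

\begin{proof}
Let $t\in\B$. If $t<T^w_i$, then $N_t(T^w)\subseteq[i]$, so
\[
q_i(N_t(T^w))\ge q_i([i])\ge\sigma_i>2t^2 .
\]
If $t\ge T^w_i$, choose $k\ge i$ with $\sigma_i=q_k([k])$.
Then $\sigma_k=\sigma_i$, so $N_t(T^w)\supseteq[k]$, and by~\eqref{eq:peel},
\[
q_i(N_t(T^w))\le q_i([k])\le q_k([k])=\sigma_i\le2t^2 .
\]
By~\eqref{eq:double}, the cost of $i$ therefore falls until its interval reaches $T^w_i$ and never falls afterwards.
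The two displays also give $K_i/H_i\le\sigma_i\le(K_0+K_i)/H_i$, so $T^w_i\in\Gamma_i$ by~\eqref{eq:round}.
\qed
\end{proof}

\begin{lemma}\label{lem:peel}
If $i\in S\subseteq N$, then $\sigma_i\le\max_{j\in S}q_j(S)$.
\end{lemma}

\begin{proof}
Let $k=\max S$. Then $k\ge i$ and $S\subseteq[k]$, so $\sigma_i\le q_k([k])\le q_k(S)$.
\qed
\end{proof}

\begin{lemma}\label{lem:dominant}
If $T$ is a Nash equilibrium, then $T^w_i\le T_i$ and $f_i(T^w)\le f_i(T)$ for every $i$.
\end{lemma}

\begin{proof}
Every retailer $j$ satisfies $q_j(N_{T_j}(T))\le2T_j^2$.
Otherwise $2T_j^2<(K_0+K_j)/H_j$, so $2T_j\in\Gamma_j$, and by~\eqref{eq:double} retailer $j$ would gain by doubling.
Fix $i$ and let $S=N_{T_i}(T)$. For all $j\in S$,
\[
q_j(S)\le q_j(N_{T_j}(T))\le2T_j^2\le2T_i^2 .
\]
Lemma~\ref{lem:peel} gives $\sigma_i\le2T_i^2$, that is, $T^w_i\le T_i$.
As this holds for all $i$, we have $N_u(T^w)\supseteq N_u(T)$ for all $u$.
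Lemma~\ref{lem:NE} and~\eqref{eq:cost} now give $f_i(T^w)\le f_i(T_i;T^w_{-i})\le f_i(T)$.
\qed
\end{proof}

Each of the $n$ removals takes $O(n)$ time, and so does the evaluation of~\eqref{eq:formula}.
Together with Lemmas~\ref{lem:NE} and~\ref{lem:dominant}, this proves Theorem~\ref{thm:NE}.
It also shows that the PoS equals $C(T^w)/C(T^c)$.

\section{Sharing in Proportion to Holding Costs}
\label{sec:h}

We turn to WPS-h, the rule with $w_i=H_i$.
We simplify the formula for this rule (Section~\ref{sec:linear}) and then bound its PoS (Section~\ref{sec:small}).

\subsection{Linear-Time Computation}
\label{sec:linear}

As in~\cite{LW}, the retailers are assumed to be given in nondecreasing order of $K_i/H_i$.

\begin{theorem}\label{thm:linear}
Under WPS-h, the payoff dominant Nash equilibrium $T^w$ can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
Here $q_j(S)=K_j/H_j+K_0/H(S)$ for $j\in S$, so the given order is a peeling order.
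One pass computes the sums $H([k])$, and a second computes the minima in~\eqref{eq:formula}.
\qed
\end{proof}

\subsection{Price of Stability}
\label{sec:small}

\begin{theorem}\label{thm:small}
For positive weights, the PoS is at most $\frac12(\beta+1/\beta)$, where $\beta=\sqrt{2(1+\gamma)}$.
In particular, under WPS-h we have $\beta=2$, and the PoS is at most $1.25$.
\end{theorem}

We use the classical lower bound on $C$.
By continuity, some $s>0$ satisfies $\sum_i\max\{sH_i-K_i,0\}=K_0$. Put
\[
a_i=\max\{s,K_i/H_i\}\qquad\text{and}\qquad U=\{i:a_i=s\}.
\]
The numbers $H_ia_i-K_i$ are nonnegative, vanish outside $U$, and sum to $K_0$.
Hence $K_0\le sH(U)$, and every policy satisfies
\begin{equation}\label{eq:lower}
C(T)\ \ge\ \sum_iH_i\Big(T_i+\frac{a_i}{T_i}\Big)\ \ge\ 2\sum_iH_i\sqrt{a_i}.
\end{equation}
The first inequality is an equality if $T_i=T_{\min}$ for all $i\in U$.

\begin{proof}[of Theorem~\ref{thm:small}]
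Write $T=T^w$. Fix $i$ and let $S=U\cup\{i\}$.
For $j\in S$, the definition of $\gamma$ gives $w_j/w(S)\le\gamma H_j/H(S)$, so
\[
q_j(S)\le\frac{K_j}{H_j}+\frac{\gamma K_0}{H(S)}\le a_i+\gamma s\le(1+\gamma)a_i .
\]
By Lemma~\ref{lem:peel} and~\eqref{eq:round}, it follows that $T_i<\beta\sqrt{a_i}$.

Let $t$ be the largest element of $\B$ below $\beta\sqrt s$, and put $T'_i=\max\{T_i,t\}$.
The sets $N_u(T)$ and $N_u(T')$ agree for $u\ge t$.
So Lemma~\ref{lem:NE} and~\eqref{eq:cost} give $f_i(T)\le f_i(T'_i;T_{-i})=f_i(T')$, and summing over $i$ yields $C(T)\le C(T')$.

Every $i\in U$ has $T'_i=t=T'_{\min}$, so the first inequality of~\eqref{eq:lower} is an equality for $T'$.
Since $t\ge\beta\sqrt s/2\ge\sqrt s$ and $T_i\in\Gamma_i$, we have $T'_i\ge\sqrt{a_i/2}$.
Thus $T'_i/\sqrt{a_i}\in[1/\beta,\beta]$ for all $i$, and
\[
C(T)\le C(T')=\sum_iH_i\Big(T'_i+\frac{a_i}{T'_i}\Big)
\le\Big(\beta+\frac1\beta\Big)\sum_iH_i\sqrt{a_i}
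\le\frac12\Big(\beta+\frac1\beta\Big)C(T^c).
\]
\qed
\end{proof}

\section{Sharing with Arbitrary Weights}
\label{sec:general}

When holding costs are private, $\gamma$ may be large.
We prove the logarithmic bound (Section~\ref{sec:large}) and then apply it to the rules proposed in~\cite{LW} for this setting (Section~\ref{sec:consequences}).

\subsection{A Logarithmic Upper Bound}
\label{sec:large}

\begin{theorem}\label{thm:large}
For positive weights, the PoS is at most $(5+\sqrt{\ln\gamma})/\sqrt2$.
\end{theorem}

Write $X=H(N)$ and $W_i=w([i])$, with $W_0=0$.
The proof needs one estimate, which is valid for any order of the retailers.

\begin{lemma}\label{lem:sum}
$\sum_i\sqrt{H_iw_i/W_i}\le(2+\sqrt{\ln\gamma})\sqrt X$.
\end{lemma}

\begin{proof}
Scale the weights so that $1\le H_i/w_i\le\gamma$. Then $X/\gamma\le W_n\le X$.
Let $g(x)=H_i/w_i$ for $x\in(W_{i-1},W_i]$, so that $g\le\gamma$ and $\int_0^{W_n}g=X$.
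The sum is at most $\int_0^{W_n}\sqrt{g(x)/x}\,dx$.
Split this integral at $X/\gamma$ and apply the Cauchy--Schwarz inequality to the second part:
\[
\int_0^{W_n}\sqrt{\frac{g(x)}{x}}\,dx
\le\int_0^{X/\gamma}\sqrt{\frac{\gamma}{x}}\,dx+\Big(X\int_{X/\gamma}^{W_n}\frac{dx}{x}\Big)^{1/2}
\le2\sqrt X+\sqrt{X\ln\gamma}.
\]
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:large}]
Let $A=\sum_i\sqrt{H_iK_i}$ and $D=\sqrt{K_0X}$.
The arithmetic--geometric mean inequality gives $C(T^c)\ge2A$ and $C(T^c)\ge K_0/T^c_{\min}+XT^c_{\min}\ge2D$.

Label the retailers in a peeling order and write $T=T^w$.
We have $2T_i^2\ge K_i/H_i$ because $T_i\in\Gamma_i$, and $2T_{\min}^2\ge K_0/X$ by~\eqref{eq:round}.
So the setup costs total at most $\sqrt2(A+D)$.
For the holding costs, $T_i^2<2\sigma_i\le2q_i([i])$ gives
\[
H_iT_i\le\sqrt{2H_iK_i}+\sqrt{2K_0}\,\sqrt{H_iw_i/W_i}.
\]
Summing over $i$ with Lemma~\ref{lem:sum} and adding the setup costs, we obtain
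\[
C(T)\le2\sqrt2\,A+\sqrt2\,\big(3+\sqrt{\ln\gamma}\big)D\le\frac{5+\sqrt{\ln\gamma}}{\sqrt2}\,C(T^c).
\]
\qed
\end{proof}

\subsection{Rules with Limited Information}
\label{sec:consequences}

Both general PoS bounds of~\cite{LW} now follow.

\begin{corollary}\label{cor:LW}
For positive weights, the PoS is at most $2\sqrt{1+\gamma}$ and at most $4\sqrt{\lceil\log_2\gamma\rceil}+1/\sqrt2+1$.
\end{corollary}

\begin{proof}
The first bound equals $\sqrt2\beta$, so it follows from Theorem~\ref{thm:small}.
That theorem also gives the second bound when $\gamma=1$.
If $\gamma>1$, then $m=\lceil\log_2\gamma\rceil\ge\max\{1,\ln\gamma\}$.
Theorem~\ref{thm:large} bounds the PoS by $(5+\sqrt m)/\sqrt2$, which is less than $4\sqrt m+1$.
\qed
\end{proof}

The rule WPS-d uses $w_i=d_i$, and our bounds apply to it with $\gamma=\max_ih_i/\min_ih_i$.
If instead $w_i=\frac12\hat h_id_i$, where each estimate $\hat h_i$ is within a factor $\epsilon$ of $h_i$, they apply with $\gamma\le\epsilon^2$.

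The leading constant in Theorem~\ref{thm:large} cannot be lowered.
Appendix~\ref{app} shows this by tuning the base period in a lower-bound instance of~\cite{LW}.

\begin{proposition}\label{prop:tight}
Under WPS-d, there are instances with $\gamma\to\infty$ whose PoS is at least $(1-o(1))\sqrt{\ln\gamma}/\sqrt2$.
\end{proposition}

\section{Conclusion}

One peeling order determines the payoff dominant equilibrium of every WPS game, and the efficiency bounds of Luo and Wang follow from the resulting formula in a few lines each.
The construction uses only that the shares of an order are nonnegative, add up to $K_0$, and do not rise when the order gains members.
It therefore yields a payoff dominant equilibrium for any sharing rule with these properties.
We leave open the exact worst-case PoS of WPS-h, which lies between the bounds $1.05$ and $1.25$ of~\cite{LW}.

\appendix
\section{Deferred Proof from Section~\ref{sec:general}}
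\label{app}

\begin{proof}[of Proposition~\ref{prop:tight}]
Take $K_0=1$, $K_i=0$, $w_i=d_i=2$ and $h_i=H_i=1/i$.
Then $\gamma=n$ and $X=\sum_{i\le n}1/i\ge\ln\gamma$.
For $j\le k$ we have $q_j([k])=j/k$, so the given labelling is a peeling order and every $\sigma_i$ equals $1$.

For an integer $m\ge1$, choose the least $n$ with $X>4^m/2$, and set $B=1/\sqrt X$.
The policy in which everyone uses the interval $B$ costs $2\sqrt X$.
Let $t=2^mB$.
Since $4^m/2<X\le4^m/2+1$, we have $4/3\le t^2<2$, and $t\to\sqrt2$ as $m\to\infty$.
By~\eqref{eq:formula}, $T^w_i=t$ for all $i$.
The PoS is therefore at least $Xt/(2\sqrt X)\ge\frac t2\sqrt{\ln\gamma}$.
\qed
\end{proof}

\end{document}
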